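\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\rn}{\mathcal{R}_N}
\newcommand{\hrn}{\widehat{\mathcal{R}}_N}
\newcommand{\hrnu}{\widehat{\mathcal{R}}_N^U}
\newcommand{\mn}{\mathcal{M}_N}
\newcommand{\en}{\mathcal{E}_N}
\newcommand{\ep}{\epsilon}
\newcommand{\psum}[1]{\sideset{}{'}\sum_{#1}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Density one for Apollonian 3-circle packings]{An Elementary Proof of the Density One Theorem for Integral Apollonian 3-Circle Packings}
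\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang proved that the curvatures of a primitive integral Apollonian 3-circle packing include all but $O(N^{1-\eta})$ of the admissible integers up to $N$. We give a short, self-contained proof, with $\eta=10^{-8}$. It uses no spectral gap, no strong approximation, and no counting theorem for thin groups.
\end{abstract}

\maketitle

\section{Introduction}

An Apollonian packing grows from three mutually tangent circles when every curvilinear triangle is filled, again and again, with its inscribed circle. In some packings all the curvatures are integers, and Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY} asked which integers occur. Such a packing is \emph{primitive} if its curvatures have no common factor. An integer is \emph{admissible} if it is congruent to a curvature modulo every $q$. For primitive Apollonian packings the following is known.

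\medskip
(1) \emph{Shifted quadratic forms}: Sarnak \cite{Sa} found that the circles tangent to a given circle have as curvatures the primitive values of a shifted binary quadratic form.

\medskip
(2) \emph{Positive density}: Using many such forms at once, Bourgain and Fuchs \cite{BF} showed that the curvatures have positive density. Bourgain \cite{Bo} introduced the circle method and captured a positive proportion of the primes.

\medskip
(3) \emph{Density one}: Bourgain and Kontorovich \cite{BK} showed that only $O(N^{1-\eta})$ admissible integers up to $N$ are missed.

\medskip
(4) \emph{Reciprocity obstructions}: Haag, Kertzer, Rickards and Stange \cite{HKRS} showed that infinitely many admissible integers can be missed.

\medskip
Filling each triangle with three circles instead of one gives the \emph{Apollonian 3-circle packings}, or octahedral packings, of Guettler and Mallows \cite{GM}. Throughout, $\PC$ is a primitive integral packing of this kind, $\KK$ is its set of curvatures, and $A_\PC$ is its set of admissible integers. We reprove two theorems of Zhang \cite{Zh}.

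\begin{thm}[Reduction Theorem]\label{reduction}
The set $A_\PC$ consists of the integers congruent modulo $8$ to an element of $\KK$.
\end{thm}

\begin{thm}[Density One Theorem]\label{mainthm}
With $\eta=10^{-8}$,
\[
\#\{n\in\KK: n\le N\}=\#\{n\in A_\PC: 0<n\le N\}+O(N^{1-\eta}).
\]
\end{thm}

Here Theorem \ref{reduction} is a by-product of the proof of Theorem \ref{mainthm}, not a step in it. The exponent $\eta>0$ is left unspecified in \cite{Zh}, and we have not tried to optimize ours. By \cite{SSWWZ}, reciprocity obstructions occur for these packings too, so the error term cannot in general be $O(1)$.

The proofs of Theorem \ref{mainthm} known to us, those of Zhang and of Fuchs, Stange and Zhang \cite{FSZ}, follow \cite{BK}. They average shifted forms $f(x,y)-b$ over norm balls in the thin symmetry group, and so they must count points of such balls under congruence and archimedean conditions. This requires the structure of all congruence quotients, a uniform spectral gap, the spectral theory of infinite volume hyperbolic manifolds, and Vinogradov's bisector count \cite{Vi}. The first three of the following changes remove all of this, and the fourth shortens what remains.

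\begin{enumerate}
\item[(i)] We weight $(x,y)$ by $e^{-f(x,y)/N}$. Up to a constant factor, every form then has the same singular integral, so the archimedean distribution of the forms is irrelevant.
\item[(ii)] We take an arbitrary large set of forms and move each one along a short polynomial family in four variables. Equidistribution modulo $q$ is then needed only for integers in an interval.
\item[(iii)] From the thin group we now need only a lower bound $Y^{1.01}$ for the number of forms of size $Y$. An explicit tree supplies it.
\item[(iv)] We count only those $(x,y)$ for which $f(x,y)$ is prime to $b$. Each odd local density is then determined modulo $p$, and pairs of forms with the same $b$ are handled by Parseval's identity, with no exponential sums.
\end{enumerate}
The deepest tools left are Poisson summation and Kloosterman's $3/4$ bound for prime moduli, whose short proof we include. Zhang's spectral gap theorem, which is of independent interest, is neither used nor reproved.

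Much of the framework is inherited. The forms are those of \cite{Sa,Zh}. The mean square treatment of the minor arcs, the truncated M\"obius inversion, the distinction between equal and unequal shifts, and the use of Kloosterman's bound come from \cite{Bo,BK,Zh}. The closest precedent for (ii) is \cite[\S0]{Bo}, where a large set of quadruples is followed by one short averaging step, with a sieve, to keep the shift from concentrating in residue classes. We use two polynomial steps, and they also give the main term. Lemma \ref{pairs} is a variant of \cite[(1.3)]{Bo} and of its analogues in \cite{BK,Zh}. Gaussian weights are classical in the circle method \cite{Kl}, and (iii) is the usual way to bound the exponent of an iterated function system from below.

\medskip
\noindent\textbf{Plan for the paper}: In \S2 we construct the forms and compute their local densities. The circle method is set up in \S3.1. The major arcs are treated in \S3.2 and the minor arcs in \S\S3.3--3.5. Both theorems are deduced in \S3.6.

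\medskip
\noindent\textbf{Notation}: Put $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. A primed sum runs over reduced residues, $\bar r$ is the inverse of a residue $r$, and $c_q(n)=\sum'_{r(q)}e_q(rn)$. The letter $p$ denotes a prime, and $\chi=\leg{-2}{p}$ for odd $p$. Probability and expectation are $\PP$ and $\EE$, and $\|\cdot\|$ is the norm of $L^2(\RR/\ZZ)$. The number $\ep>0$ is arbitrarily small and may change from line to line. Implied constants depend only on $\PC$ and $\ep$. We use the divisor bound freely. Together with $(q,\Delta)\le\sum_{d\mid(q,\Delta)}d$ it gives, for integers $\Delta\ne0$ and $Q\ge1$,
\begin{equation}\label{gcd}
\sum_{q>Q}\frac{(q,\Delta)}{q^{2-\ep}}\ll\frac{|\Delta|^\ep}{Q^{1-\ep}},\qquad
\sum_{q\le Q}\frac{(q,\Delta)}{q}\ll(|\Delta|Q)^\ep .
\end{equation}

\section{Local Properties}

\subsection{Quadruples and Their Forms}

We recall the description of $\PC$ from \cite{GM}. The packing is a union of \emph{sextuples} of circles. In a sextuple each circle touches four others and is disjoint from the remaining, opposite, one. Let $a,b,c$ be the curvatures of three mutually tangent members and $a^*,b^*,c^*$ those of their opposites. Then
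\begin{equation}\label{descartes}
a+a^*=b+b^*=c+c^*=:2w,\qquad w^2-2w(a+b+c)+a^2+b^2+c^2=0.
\end{equation}
The three circles lie in a second sextuple, which corresponds to the other root $2(a+b+c)-w$. Any two sextuples are joined by a chain of such \emph{flips}. Only a bounding circle has negative curvature, so $\KK$ has at most two elements that are not positive.

Being a rational root of a monic integer polynomial, $w$ is an integer. Let $\VV$ be the set of \emph{quadruples} $F=(a,b,c,w)$ coming from all sextuples with all their $48$ labellings. Flips and relabellings are invertible integral linear maps and act transitively on $\VV$. Since $\PC$ is primitive, $\gcd(a,b,c,w)=1$. Attach to $F$ the form
\[
f(x,y)=Ax^2+2Bxy+Cy^2,\qquad A=a+b,\quad B=c-w,\quad C=a^*+b .
\]
We also write $f(v)=v^{t}Mv$ with $M$ symmetric. The pair $(f,b)$ determines $F$, and \eqref{descartes} becomes
\begin{equation}\label{det}
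\det M=AC-B^2=2b^2 .
\end{equation}
The exchange of $c$ and $c^*$, the exchange of $a$ and $a^*$, and the flip all fix $b$. They replace $f$ by $f(x,-y)$, $f(y,x)$ and $f(x-2y,-y)$ respectively. Hence $\VV$ is preserved by the substitutions
\begin{equation}\label{subs}
f\mapsto f(x+2sy,y),\qquad f\mapsto f(x,y+2tx)\qquad(s,t\in\ZZ),
\end{equation}
with $b$ fixed. Let $J$ be the relabelling that exchanges $a$ and $b$. It fixes $A$ and $B$, and replaces $b$ by $A-b$.

\begin{lem}\label{basic}
Let $F\in\VV$, let $x$ be odd and let $y$ be even.
\begin{enumerate}
\item All sextuples have the same residues modulo $8$, and $a,b,c$ do not all have the same parity.
\item No odd prime divides all of $A,B,C$.
\item If $(x,y)=1$, then $f(x,y)-b\in\KK$.
\item If $A$ is odd, then $f(x,y)\equiv A\pmod 8$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{descartes}, $a+b+c-w$ is even, and a flip adds $4(a+b+c-w)$ to $a^*,b^*,c^*$. If $a,b,c$ had the same parity, $w$ would share it, so all four would be odd. This contradicts $(a-w)^2+(b-w)^2+(c-w)^2=2w^2$ modulo $4$.

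(2) Such a prime would divide $b$ by \eqref{det}, and then $a$, $w$ and $c$.

(3) Euclid's algorithm with even quotients takes $(x,y)$ to $(\pm1,0)$. So a product of substitutions \eqref{subs} turns $f$ into a form with first coefficient $f(x,y)$. The corresponding quadruple has first entry $f(x,y)-b$.

(4) By \eqref{det} we have $B\equiv C\pmod2$, so $8\mid 2Bxy+Cy^2$.
\end{proof}

Call $F$ \emph{good} if $a,b>0$, $B\ge0$ and $A$ is odd. The form of a good quadruple is positive definite. From now on we fix $\kappa\in\KK$.

\begin{lem}\label{many}
For large $Y$ there are $\gg Y^{1.01}$ good quadruples with entries $O(Y)$ and $a\equiv\kappa\pmod8$.
\end{lem}

\begin{proof}
A quadruple with $A>0$ is determined by $A$ and $\tau=(B+ib\sqrt2)/A$, and it has $C=A|\tau|^2$. The substitution $f(x+2ky,y)$, the map $J$, and the substitution $f(y,x)$ send $(A,\tau)$ to
\[
(A,\tau+2k),\qquad(A,\bar\tau+i\sqrt2),\qquad(A|\tau|^2,1/\bar\tau).
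\]
Let $D=\{\tau:|\Re\tau|<1,\ 0<\Im\tau<\frac12\}$. If $\Im\zeta>0$ and $|\Re\zeta|>1$, then $1/\bar\zeta\in D$. Starting from any quadruple with $a,b>0$, we therefore find one with $A>0$ and $\tau\in D$. Take it as the root of a tree, in which the sixteen children of $(A,\tau)$ are
\[
(A|\zeta|^2,1/\bar\zeta),\qquad \zeta=\tau+2k\ \text{ or }\ \zeta=\bar\tau+i\sqrt2+2k,\qquad1\le|k|\le4 .
\]
Each child again has its second coordinate in $D$, and $1<|\zeta|^2<83$. The sixteen rectangles in which $\zeta$ can lie are disjoint, so a child determines its parent and its place among its siblings. As $A$ increases along the tree, all vertices are distinct quadruples.

Write $\tau=u+iy$. The four values of $|\zeta|^2$ with a given $|k|$ have mean
\[
4k^2+u^2+\tfrac12\bigl(y^2+(\sqrt2-y)^2\bigr)\le4k^2+2 .
\]
By convexity,
\[
\sum_\zeta|\zeta|^{-2}\ge\sum_{k=1}^4\frac4{4k^2+2}>1.05>83^{0.01}.
\]
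So replacing a vertex by its children does not decrease the sum of $A^{-1.01}$. Stop each branch as soon as the integer $A$ exceeds $Y$. The sum over the leaves is $\gg1$, so there are $\gg Y^{1.01}$ leaves. They have $A\le83Y$ and $\tau\in D$, hence entries $O(Y)$.

If the sextuple of a leaf has a curvature that is not positive, relabel so that this curvature is $b$. There are $O(Y)$ possibilities for $(b,B)$. By \eqref{det}, each leaves $O(Y^\ep)$ possibilities for $(A,C)$, except that $b=B=0$ leaves $O(Y)$. Discard these $O(Y^{1+\ep})$ leaves. By Lemma \ref{basic}(1), each remaining leaf can be relabelled so that $a\equiv\kappa\pmod8$, $a+b$ is odd and $c\ge c^*$. It is then good, and at most $48$ leaves give the same result.
\end{proof}

\subsection{Local Densities of One Form}

Let $F$ be good. We say that $v\in\ZZ^2$ is \emph{regular at $p$} if
\[
\begin{cases}
v\equiv(1,0)\pmod2&\text{when }p=2,\\
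f(v)\not\equiv0\pmod p&\text{when $p$ is odd and }p\mid b,\\
v\not\equiv(0,0)\pmod p&\text{when }p\nmid2b,
\end{cases}
\]
and \emph{regular} if it is regular at every prime. For regular $v$, Lemma \ref{basic}(3) gives $f(v)-b\in\KK$. Let $v$ be uniformly distributed over the classes modulo $q$ that are regular at all $p\mid q$, and put
\[
g_F(r/q)=\EE_v\,e_q\bigl(r(f(v)-b)\bigr),\qquad
\alpha_q(F,n)=\psum{r(q)}g_F(r/q)e_q(-rn)=\EE_v\,c_q(f(v)-b-n).
\]
Then $\alpha_q$ is real and multiplicative in $q$, and
\begin{equation}\label{density}
1+\alpha_p(F,n)=p\cdot\PP\bigl(f(v)\equiv n+b\ (\mathrm{mod}\ p)\bigr)\ge0 .
\end{equation}
If $p\nmid2b$, then over $\mathbb F_p$ the form $f$ is equivalent to $xy$ when $\chi=1$, and to the norm form of $\mathbb F_{p^2}$ when $\chi=-1$. Hence
\begin{equation}\label{conic}
\#\{v\in\mathbb F_p^2:f(v)=m\}=p+\chi c_p(m)\qquad(p\nmid2b).
\end{equation}

\begin{lem}\label{alpha}
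We have $\alpha_{2^j}(F,n)=c_{2^j}(a-n)$ for $j\le3$, and $\alpha_{2^j}=0$ for $j\ge4$. For odd $p$ we have $\alpha_{p^j}=0$ for $j\ge2$, and
\[
\alpha_p(F,n)=
\begin{cases}
\dfrac{\chi}{p+\chi}\,c_p(n+b)&\text{if }p\nmid b,\\[3mm]
\dfrac1{p-1}\left(p\leg{\lambda n}{p}-c_p(n)\right)&\text{if }p\mid b,
\end{cases}
\]
where $\lambda$ is any nonzero value of $f$ modulo $p$. In particular $|\alpha_p|\le2$, $\alpha_q\ll q^\ep$, and $\alpha_q(F,n)$ depends only on $F$ and $n$ modulo $q$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{basic}(4). For $j\ge4$, replacing $v$ by $(1+2^{j-2})v$ adds $2^{j-1}$ to the odd number $f(v)$ modulo $2^j$. This changes the sign of $g_F(r/2^j)$, which therefore vanishes.

Let $p$ be odd. Regularity at $p$ implies $Mv\not\equiv0\pmod p$. For $j\ge2$ we have
\[
f(v+p^{j-1}u)\equiv f(v)+2p^{j-1}u^tMv\pmod{p^j},
\]
and averaging over $u$ gives $g_F(r/p^j)=0$. The formula for $p\nmid b$ follows from \eqref{density} and \eqref{conic} after removing $v=0$. If $p\mid b$, then $f$ has rank one modulo $p$, by \eqref{det} and Lemma \ref{basic}(2). So $f(v)$ is uniformly distributed over $\lambda$ times the nonzero squares, and \eqref{density} gives the second formula.
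\end{proof}

\subsection{Averaging over a Polynomial Family}

Let $F$ be good and $s,t\ge1$. Apply to $F$ the first substitution in \eqref{subs}, then the second, and then $J$. Call the result $F[s,t]$. Its first two entries are
\[
a^+=b,\qquad b^+=f(1+4st,2t)-b .
\]
We have $b^+\ge a$ and $b^+\equiv a\pmod8$, and $B$ has not decreased, so $F[s,t]$ is good. The map $F\mapsto F[s,t]$ is linear and invertible, and its coefficients are integer polynomials in $s,t$ of degree at most $4$.

\begin{lem}\label{step}
Let $p$ be odd, and let $s,t$ be independent and uniform modulo $p$.
\begin{enumerate}
\item Modulo $p$, the number $b^+$ takes at least $(p+1)/2$ values, each with probability at most $3/p$.
\item If $p\nmid b(m+b)(m-a)$, then $\PP(b^+\equiv m)=1/p+O(p^{-2})$.
\item For each fixed $s$, the number $b^+$ is a quadratic polynomial in $t$ whose coefficients are not all divisible by $p$.
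\end{enumerate}
\end{lem}

\begin{proof}
Modulo $p$, the vector $(1+4st,2t)$ equals $(1,0)$ when $t=0$. Otherwise it runs once through the vectors $(x,y)$ with $y\ne0$.

(1) If $p\nmid(A,B)$, then for each $y\ne0$ the polynomial $f(x,y)$ in $x$ is nonconstant of degree at most two, which gives both claims. If $p\mid(A,B)$, then $b^+\equiv4Ct^2-b$ with $p\nmid C$, and they hold again.

(2) By \eqref{conic}, $f(v)\equiv m+b$ has $p-\chi$ solutions. At most two have $y=0$, and $(1,0)$ is not a solution because $m\not\equiv a$.

(3) Let $A,B_1,C_1$ be the coefficients after the first substitution. Then $b^+=a+4B_1t+4C_1t^2$ with $C_1>0$. If $p$ divided $a,B_1,C_1$, it would divide $b$ by \eqref{det}, and hence $A$. This contradicts Lemma \ref{basic}(2).
\end{proof}

We take two such steps. After only one, the Legendre symbol in Lemma \ref{alpha} would not oscillate; this is the rigidity exploited in \cite{HKRS}.

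\begin{prop}\label{series}
Let $F_0=(a_0,b_0,c_0,w_0)$ be good, let $n\ge1$ satisfy $n\equiv a_0\pmod8$, and put $\Delta=nb_0(n+b_0)$. Let $\tilde\alpha_q$ be the mean of $\alpha_q(F_0[s_1,t_1][s_2,t_2],n)$ over $1\le s_1,t_1,s_2,t_2\le q$. Then
\[
\tilde\alpha_q\ll q^{-2+\ep}(q,\Delta),\qquad\sum_{q\ge1}\tilde\alpha_q\gg\Delta^{-\ep}.
\]
\end{prop}

\begin{proof}
By the Chinese remainder theorem $\tilde\alpha_q$ is multiplicative. Let the first two entries of the quadruple be $(b_0,b_1)$ after one step and $(b_1,b_2)$ after two. Since $b_1\equiv a_0\pmod 8$, the Euler factor at $2$ equals $8$. By Lemma \ref{alpha}, it suffices to prove for odd $p$, with absolute constants, that
\[
\text{(a) }\ \tilde\alpha_p\ll p^{-1},\qquad
\text{(b) }\ 1+\tilde\alpha_p\gg1,\qquad
\text{(c) }\ \tilde\alpha_p\ll p^{-2}\ \text{ if }p\nmid\Delta .
\]

(a) We have $\alpha_p\ll1/p$ unless $p\mid b_2(n+b_2)$. By Lemma \ref{step}(1), that event has probability at most $6/p$.

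(b) We have $1+\alpha_p\ge3/4$ if $p\ge5$ and $p\nmid b_2(n+b_2)$. The same holds if $p=3$ and $3\nmid b_2$, because then $\chi=1$. By Lemma \ref{step}(1) the relevant event occurs for some choice of the parameters. As $1+\alpha_p\ge0$ always, $1+\tilde\alpha_p\ge\frac34p^{-4}$. This handles bounded $p$, and (a) handles the rest.

(c) The final form has first coefficient $b_1+b_2$, so we may take $\lambda=b_1$ when $p\mid b_2$ and $p\nmid b_1$. Fix a first step with $p\nmid b_1(b_1-n)$. Then
\[
\alpha_p=\frac{\chi}{p+\chi}\bigl(p\,\mathbf 1_{b_2\equiv-n}-1\bigr)+\mathbf 1_{b_2\equiv0}\left(\leg{b_1n}{p}+O(p^{-1})\right).
\]
Lemma \ref{step}(2) applies to the second step with $m=-n$ and with $m=0$. So the mean of $\alpha_p$ over $s_2,t_2$ is $\frac1p\leg{b_1n}{p}+O(p^{-2})$. The other first steps have probability at most $6/p$, and for them the mean is $O(1/p)$ as in (a). Thus
\[
\tilde\alpha_p=\frac1p\,\EE\leg{b_1n}{p}+O(p^{-2}).
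\]
Since $p\nmid b_0$, Lemma \ref{step} shows that $b_1$ takes all but two residues with probability $1/p+O(p^{-2})$, and those two with probability $O(1/p)$. The last expectation is therefore $O(1/p)$.
\end{proof}

\section{Circle Method}

\subsection{Setup of the Circle Method}

Let $N$ be large, and put
\[
T=N^{1/10000},\qquad H=T^{1/1009},\qquad Q_0=H^{1/3},\qquad Q_1=T^{200},\qquad U=T^3 .
\]
Choose $F_0$ uniformly from the set given by Lemma \ref{many} with $Y=H^{1000}$. Independently choose integers $s_1,t_1,s_2,t_2$ uniformly from $[1,H]$. Our ensemble is the random quadruple
\[
F=F_0[s_1,t_1][s_2,t_2].
\]
It is good, has $a\equiv\kappa\pmod8$, and has entries $O(H^{1008})$. For fixed $s_i,t_i$ the map $F_0\mapsto F$ is injective, and $Y^{1.01}=TH$. Hence
\begin{equation}\label{mass}
A,C,b\le T,\qquad\max_{F^\circ\in\VV}\PP(F=F^\circ)\ll\frac1{TH}.
\end{equation}
By \eqref{det}, the eigenvalues of $M$ lie in $[1/T,2T]$. Comparing lattice points with area, we get for every class $v_0$ modulo $\ell$ and every $X>0$
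\begin{equation}\label{ellipse}
\#\{v\equiv v_0\ (\mathrm{mod}\ \ell):f(v)\le X\}=\frac{\pi X}{\sqrt2\,b\,\ell^2}+O\bigl(1+\sqrt{TX}\bigr).
\end{equation}

The density of the regular vectors, and the weight that compensates for it and for the area, are
\[
\delta_F=\frac14\prod_{2<p\mid b}\Bigl(1-\frac1p\Bigr)\prod_{p\nmid2b}\Bigl(1-\frac1{p^2}\Bigr),\qquad
W_F=\frac{\sqrt2\,b}{\pi\delta_F}\ll b^{1+\ep}.
\]
Define
\[
\Theta_F(\theta)=\sum_{v\text{ regular}}e^{-f(v)/N}e\bigl(\theta(f(v)-b)\bigr),\qquad
\hrn(\theta)=\EE\,W_F\Theta_F(\theta)=\sum_n\rn(n)e(n\theta).
\]
If $\rn(n)\ne0$, then $n\in\KK$.

Near a reduced fraction $r/q$ we write $\theta=r/q+\beta$ and
\[
z=\frac1N-2\pi i\beta,\qquad\text{so that}\qquad\int_\RR\frac{d\beta}{|z|^2}=\frac N2 .
\]
The arcs $|\beta|\le Q_1/N$ with $q\le Q_1$ are disjoint and have total length at most $2Q_1^3/N=2N^{-0.94}$. Let $\mathfrak M$ be the union of those with $q\le Q_0$, let $\mathfrak m_1$ be the union of those with $Q_0<q\le Q_1$, and let $\mathfrak m_2$ be the rest of $\RR/\ZZ$. Then $\rn=\mn+\en$, where
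\[
\mn(n)=\int_{\mathfrak M}\hrn(\theta)e(-n\theta)\,d\theta,\qquad
\en(n)=\int_{\mathfrak m_1\cup\mathfrak m_2}\hrn(\theta)e(-n\theta)\,d\theta .
\]
We shall bound $\mn(n)$ from below for each $n$, and $\en$ from above in mean square.

\subsection{Major Arc Analysis}

Put $G(r/q)=\EE\,g_F(r/q)$.

\begin{lem}\label{approx}
For $q\le Q_1$ and $|\beta|\le Q_1/N$ we have $\hrn(r/q+\beta)=G(r/q)/z+O(N^{2/3})$.
\end{lem}

\begin{proof}
Fix $F$, put $\ell=2bq$, and take a class modulo $\ell$ that is regular at all $p\mid\ell$. A vector in this class is regular exactly when it is primitive, and any common divisor $d$ of its entries is prime to $\ell$. Apply M\"obius inversion over $d\le\sqrt X$, and \eqref{ellipse} to $v/d$. The number of regular $v$ in the class with $f(v)\le X$ is then
\[
\frac{\pi X}{\sqrt2\,b\,\ell^2}\prod_{p\nmid\ell}(1-p^{-2})+O\bigl(\sqrt{TX}\log(X+2)\bigr).
\]
Summing over the at most $\ell^2$ such classes gives
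\[
W_F\sum_{\substack{v\text{ regular}\\ f(v)\le X}}e_q\bigl(r(f(v)-b)\bigr)=g_F(r/q)X+O\bigl(T^4q^2\sqrt X\log(X+2)\bigr).
\]
Integrate against $ze^{-zX}\,dX$ over $X>0$. As $|z|\ll Q_1/N$, we obtain
\[
e(b\beta)\,W_F\Theta_F(r/q+\beta)=g_F(r/q)/z+O\bigl(T^4Q_1^3\sqrt N\log N\bigr).
\]
The error is $O(N^{2/3})$, and $|e(-b\beta)-1|/|z|\le T$. Now average over $F$.
\end{proof}

\begin{thm}\label{major}
If $N/2<n\le N$ and $n\equiv\kappa\pmod8$, then $|\mn(n)|\gg N^{-\ep}$.
\end{thm}

\begin{proof}
We have $1/z=\int_0^\infty e^{-x/N}e(\beta x)\,dx$. Fourier inversion, with an integration by parts on $|\beta|>Q_1/N$, gives
\[
\int_{|\beta|\le Q_1/N}\frac{e(-n\beta)}z\,d\beta=e^{-n/N}+O(1/Q_1).
\]
By Lemma \ref{approx},
\[
\mn(n)=\bigl(e^{-n/N}+O(1/Q_1)\bigr)\sum_{q\le Q_0}\EE\,\alpha_q(F,n)+O(N^{-1/4}).
\]
Fix $F_0$. Modulo $q$, the distribution of $(s_1,t_1,s_2,t_2)$ is within $O(q/H)$ of uniform in total variation. By Lemma \ref{alpha}, the conditional mean of $\alpha_q(F,n)$ is $\tilde\alpha_q+O(q^{1+\ep}/H)$. By Proposition \ref{series} and \eqref{gcd}, its sum over $q\le Q_0$ is
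\[
\sum_{q\ge1}\tilde\alpha_q+O\Bigl(N^\ep\Bigl(\frac1{Q_0}+\frac{Q_0^2}H\Bigr)\Bigr)
=\sum_{q\ge1}\tilde\alpha_q+O(N^\ep H^{-1/3})\gg N^{-\ep}.
\]
This is uniform in $F_0$, so we may average over $F_0$.
\end{proof}

\subsection{Minor Arc Analysis I}

From now on $F'$ is an independent copy of $F$, with form $f'$ and shift $b'$.

\begin{lem}\label{minor1}
We have $\int_{\mathfrak m_1}|\hrn|^2\ll N^{1+\ep}H^{-1/6}$.
\end{lem}

\begin{proof}
By Lemma \ref{approx} the integral is
\[
\ll N\sum_{Q_0<q\le Q_1}\psum{r(q)}|G(r/q)|^2+N^{1/2}=N\,\EE\sum_{Q_0<q\le Q_1}\rho_q+N^{1/2},
\]
where, by orthogonality,
\[
\rho_q=\psum{r(q)}g_F(r/q)\overline{g_{F'}(r/q)}=\frac1q\sum_{n(q)}\alpha_q(F,n)\alpha_q(F',n).
\]
This is multiplicative in $q$, and Lemma \ref{alpha} gives the following for odd $p$. If $p\nmid bb'$, then $\rho_p=c_p(b-b')/(p+\chi)^2$. If $p$ divides just one of $b,b'$, then $|\rho_p|\le4/p$, since one factor is bounded by $2$ and the other has mean absolute value at most $2/p$. In every case $|\rho_p|\le4$. Put $\Delta=bb'(b-b')$, and let $h$ be the product of the odd primes dividing both $b$ and $b'$. Then
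\[
\rho_q\ll q^{-2+\ep}(q,\Delta)(q,h).
\]
By \eqref{gcd}, the sum of $|\rho_q|$ over $Q_0<q\le Q_1$ is always $O(N^\ep)$. If $b\ne b'$ and $h\le H^{1/6}$, it is $O(N^\ep h/Q_0)=O(N^\ep H^{-1/6})$.

It remains to bound the probability of the other pairs. Fix $F'$ and all the variables defining $F$ except $t_2$. By Lemma \ref{step}(3), $\PP(b=b')\ll1/H$. By the same lemma, for odd squarefree $d$ the condition $d\mid b$ confines $t_2$ to $O(d^\ep)$ classes modulo $d$. Therefore
\[
\PP(h>H^{1/6})\ll\sum_{d\mid b',\ d>H^{1/6}}d^\ep\Bigl(\frac1d+\frac1H\Bigr)\ll N^\ep H^{-1/6}.\qedhere
\]
\end{proof}

\subsection{Minor Arc Analysis II}

To prepare for $\mathfrak m_2$, we relax the primitivity of $v$ and bound the interaction of forms with the same shift. Both rest on one count.

\begin{lem}\label{pairs}
Let $1\le b\le T$, and let $m\ge1$ be prime to $2b$. Consider the positive definite forms $f$ with integers $A,B,C$ satisfying $AC-B^2=2b^2$ and $A,C\le T$. The number of pairs $(f,v)$ with $v\in\ZZ^2$ and $f(v)=m$ is $O(m^\ep T/b)$.
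\end{lem}

\begin{proof}
By summing over the square divisors of $m$, we may assume that $v$ is primitive. Choose $\gamma\in SL(2,\ZZ)$ with first column $v$ such that
\[
f_0:=f\circ\gamma=mx^2+2B_0xy+C_0y^2,\qquad0\le B_0<m .
\]
Then $B_0^2\equiv-2b^2\pmod m$. As $(m,2b)=1$, there are $O(m^\ep)$ possibilities for $f_0$. It remains to count the possible $\gamma$ for a given $f_0$.

Let $\omega_f$ be the root of $f(\omega,1)$ in the upper half plane, so that $\omega_f=\gamma\omega_{f_0}$. In the hyperbolic metric,
\[
\cosh d(\gamma^{-1}i,\omega_{f_0})=\cosh d(i,\omega_f)=\frac{A+C}{2\sqrt2\,b}\le\frac Tb .
\]
The orbit of $i$ is uniformly separated, its stabilizer is finite, and a disc of radius $R$ has area $O(\cosh R)$. So there are $O(T/b)$ choices of $\gamma$.
\end{proof}

Let $\Omega_F$ be the set of $v$ that are regular at every prime dividing $2b$. It is a union of classes modulo $2b$, on which $f(v)$ is prime to $2b$. The regular vectors are its primitive elements. Truncating M\"obius inversion, we put
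\begin{equation}\label{trunc}
\Theta_F^U(\theta)=\sum_{d\le U}\mu(d)\sum_{v\in\Omega_F\cap d\ZZ^2}e^{-f(v)/N}e\bigl(\theta(f(v)-b)\bigr),
\end{equation}
and
\[
\hrnu=\EE\,W_F\Theta_F^U=\sum_{1\le j\le T}\Phi_j,\qquad\Phi_j=\EE\,\mathbf 1_{b=j}W_F\Theta_F^U .
\]

\begin{lem}\label{diagonal}
We have $\|\hrn-\hrnu\|^2\ll N^{1+\ep}/T$ and $\sum_j\|\Phi_j\|^2\ll N^{1+\ep}/H$.
\end{lem}

\begin{proof}
In each of $\Theta_F$ and $\Theta_F^U$, a vector with $f(v)=m$ has total weight $O(m^\ep e^{-m/N})$. The two weights agree unless $d^2\mid m$ for some $d>U$. By Lemma \ref{pairs} and Parseval's identity,
\[
\|W_F(\Theta_F-\Theta_F^U)\|^2\ll T^{2+\ep}\sum_{d>U}\ \sum_{m\ge1,\ d^2\mid m}m^\ep e^{-2m/N}\ll\frac{N^{1+\ep}T^2}U .
\]
Averaging over $F$ gives the first bound.

By \eqref{mass} and Lemma \ref{pairs}, the Fourier coefficient of $\Phi_j$ at $m-j$ is
\[
\ll\frac1{TH}\cdot j^{1+\ep}\cdot\frac Tj\cdot m^\ep e^{-m/N}\ll\frac{N^\ep}H .
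\]
By \eqref{ellipse} with $\ell=1$, the absolute values of all the coefficients of all the $\Phi_j$ have sum
\[
\ll\EE\,W_F\sum_{v}f(v)^\ep e^{-f(v)/N}\ll N^{1+\ep}.
\]
The product of these two estimates bounds $\sum_j\|\Phi_j\|^2$.
\end{proof}

The second bound is the only place where the size of the set in Lemma \ref{many} is used.

\subsection{Minor Arc Analysis III}

For $q\le\sqrt N$ let
\[
I_q=\Bigl\{\beta:|\beta|\le\frac1{q\sqrt N},\ \max(q,N|\beta|)>Q_1\Bigr\},
\]
and for functions on $\RR/\ZZ$ define
\[
[\phi,\psi]=\sum_{q\le\sqrt N}\int_{I_q}\psum{r(q)}\phi(r/q+\beta)\overline{\psi(r/q+\beta)}\,d\beta .
\]
By Dirichlet's approximation theorem the sets $r/q+I_q$ cover $\mathfrak m_2$. None of the arcs $|\theta-r/q|<1/(q\sqrt N)$ with $q\le\sqrt N$ contains the centre of another, so a point lies in at most two of them. Hence
\begin{equation}\label{cover}
\int_{\mathfrak m_2}|\phi|^2\le[\phi,\phi]\le2\|\phi\|^2 .
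\end{equation}
Forms with different shifts are nearly orthogonal for this pairing. The cancellation comes from the following bound of Kloosterman \cite{Kl}, given with its classical proof.

\begin{lem}\label{kloosterman}
Let $K(h,k)=\sum'_{r(p)}e_p(hr+k\bar r)$. If $p\nmid h$, then $|K(h,k)|\le2p^{3/4}$.
\end{lem}

\begin{proof}
The sum of $|K(h,k)|^4$ over all $h,k$ modulo $p$ is $p^2$ times the number of solutions of $r_1+r_2=r_3+r_4$, $\bar r_1+\bar r_2=\bar r_3+\bar r_4$. In a solution, either $r_1+r_2=r_3+r_4=0$ or $\{r_1,r_2\}=\{r_3,r_4\}$. So there are at most $3(p-1)^2$ solutions. The $p-1$ pairs $(ht,k\bar t)$ give the same value of $K$, whence $|K(h,k)|^4\le3p^3$.
\end{proof}

\begin{lem}\label{offdiagonal}
Let $F,F'$ be members of the ensemble with $b\ne b'$. Let $1\le\ell,\ell'\le2TU$ with $2b\mid\ell$ and $2b'\mid\ell'$. For any class $v_0$ modulo $\ell$ put
\[
\vartheta(\theta)=\sum_{v\equiv v_0\,(\ell)}e^{-f(v)/N}e\bigl(\theta(f(v)-b)\bigr),
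\]
and define $\vartheta'$ likewise from $F'$ and a class modulo $\ell'$. Then $[\vartheta,\vartheta']\ll N^{1+\ep}T^{-22}$.
\end{lem}

\begin{proof}
Let $q\le\sqrt N$ and $\beta\in I_q$. Poisson summation on each class $v_0+\ell u$ modulo $\ell q$ gives
\[
\vartheta(r/q+\beta)=\sum_{\xi\in\ZZ^2}\Lambda(\xi)S_q(r,\xi),
\]
where
\begin{align*}
S_q(r,\xi)&=\frac1{q^2}\sum_{u\in(\ZZ/q\ZZ)^2}e_q\bigl(r(f(v_0+\ell u)-b)+\xi\cdot u\bigr),\\
\Lambda(\xi)&=\frac{\pi\,e(-b\beta)\,e_{\ell q}(\xi\cdot v_0)}{\sqrt2\,b\,\ell^2z}\exp\Bigl(-\frac{\pi^2\,\xi^tM^{-1}\xi}{\ell^2q^2z}\Bigr).
\end{align*}
Note that $\Lambda(\xi)$ does not depend on $r$. Since $q|z|\ll N^{-1/2}$, we have $\Re\frac1{q^2z}=\frac1{Nq^2|z|^2}\gg1$. Also $\xi^tM^{-1}\xi\ge|\xi|^2/(2T)$. The absolute values of the exponentials therefore sum to $O(T\ell^2)$, and
\begin{equation}\label{dual}
\sum_\xi|\Lambda(\xi)|\ll\frac T{b|z|}.
\end{equation}
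The same holds for $\vartheta'$, with sums $S'_q$. We now bound
\[
\Sigma_q(\xi,\xi')=\psum{r(q)}S_q(r,\xi)\overline{S'_q(r,\xi')}
\]
uniformly in $\xi,\xi'$. For coprime $q_1,q_2$ the Chinese remainder theorem gives
\[
\Sigma_{q_1q_2}(\xi,\xi')=\Sigma_{q_1}(\bar q_2\xi,\bar q_2\xi')\,\Sigma_{q_2}(\bar q_1\xi,\bar q_1\xi').
\]

For any $q$, squaring and differencing gives
\[
|S_q(r,\xi)|^2\le q^{-2}\,\#\{u\ (\mathrm{mod}\ q):2\ell^2Mu\equiv0\}\le q^{-2}\det(2\ell^2M)=8\ell^4b^2q^{-2}.
\]
Hence
\begin{equation}\label{crude}
|\Sigma_q|\le8(\ell\ell')^2bb'/q .
\end{equation}

Next let $p$ be a prime not dividing the nonzero integer $\Delta=\ell\ell'(b-b')$. By \eqref{conic}, $\sum_ve_p(rf(v))=\chi p$ for $p\nmid r$. Changing the variable to $v=v_0+\ell u$ and completing the square, we find
\[
S_p(r,\xi)=\frac\chi p\,e_p(-br+k_1\bar r+k_0)
\]
with $k_0,k_1$ independent of $r$. So for some $k$, by Lemma \ref{kloosterman},
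\begin{equation}\label{saving}
|\Sigma_p|=p^{-2}|K(b'-b,k)|\le2p^{-5/4}.
\end{equation}

Use \eqref{saving} at the primes $p\nmid\Delta$ that divide $q$ exactly once, and \eqref{crude} for the remaining factor of $q$. This gives
\[
|\Sigma_q|\le8(\ell\ell')^2bb'\,\nu(q),\qquad\nu(q)=\frac1q\prod_{p\,\|\,q,\ p\nmid\Delta}2p^{-1/4}.
\]
The function $\nu$ is multiplicative, and
\[
\sum_{q\ge1}q^{1/5}\nu(q)=\prod_{p\nmid\Delta}\bigl(1+2p^{-21/20}+O(p^{-8/5})\bigr)\prod_{p\mid\Delta}(1-p^{-4/5})^{-1}\ll N^\ep .
\]
Finally, $\int_{I_q}|z|^{-2}d\beta$ is $O(N)$ if $q>Q_1$ and $O(N/Q_1)$ if $q\le Q_1$. In both cases it is $O(N(q/Q_1)^{1/5})$. With \eqref{dual} we conclude that
\[
[\vartheta,\vartheta']\ll T^2(\ell\ell')^2\sum_{q\le\sqrt N}\nu(q)\int_{I_q}\frac{d\beta}{|z|^2}
\ll N^{1+\ep}\,T^2(TU)^4Q_1^{-1/5}=N^{1+\ep}T^{-22}.\qedhere
\]
\end{proof}

\begin{lem}\label{minor2}
We have $\int_{\mathfrak m_2}|\hrn|^2\ll N^{1+\ep}/H$.
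\end{lem}

\begin{proof}
By Lemma \ref{diagonal} we may replace $\hrn$ by $\hrnu$. Expand $[\hrnu,\hrnu]$ as an average over $F,F'$. The pairs with $b=b'$ contribute $\sum_j[\Phi_j,\Phi_j]$, so \eqref{cover} gives
\[
\int_{\mathfrak m_2}|\hrnu|^2\le2\sum_j\|\Phi_j\|^2+\EE\,\mathbf 1_{b\ne b'}W_FW_{F'}\bigl|[\Theta_F^U,\Theta_{F'}^U]\bigr| .
\]
The first term is $O(N^{1+\ep}/H)$ by Lemma \ref{diagonal}. In \eqref{trunc}, the set $\Omega_F\cap d\ZZ^2$ is a union of at most $4b^2$ classes modulo $\ell=2bd$. So $\Theta_F^U$ is a signed sum of at most $4T^2U=4T^5$ series $\vartheta$. By Lemma \ref{offdiagonal}, the second term is
\[
\ll N^{1+\ep}\,T^2\cdot T^{10}\cdot T^{-22}=N^{1+\ep}T^{-10}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{reduction} and \ref{mainthm}}

Let $Z$ be the set of $n\in(N/2,N]$ with $n\equiv\kappa\pmod8$ and $n\notin\KK$. For $n\in Z$ we have $\rn(n)=0$, so Theorem \ref{major} gives $|\en(n)|=|\mn(n)|\gg N^{-\ep}$. By Parseval's identity and Lemmas \ref{minor1} and \ref{minor2},
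\[
|Z|\,N^{-\ep}\ll\sum_n|\en(n)|^2=\int_{\mathfrak m_1\cup\mathfrak m_2}|\hrn|^2\ll N^{1+\ep}H^{-1/6}.
\]
Since $H^{1/6}=N^{1/60540000}$, we get $|Z|\ll N^{1-\eta}$ with $\eta=10^{-8}$.

Let $A_8$ be the set of integers congruent modulo $8$ to an element of $\KK$. Summing over the classes $\kappa$ modulo $8$ and over dyadic intervals, we obtain
\begin{equation}\label{final}
\#\{n\in A_8\setminus\KK:0<n\le N\}\ll N^{1-\eta}.
\end{equation}
By definition $\KK\subseteq A_\PC\subseteq A_8$, and at most two elements of $\KK$ are not positive. This proves Theorem \ref{mainthm}.

If $n\in A_8$ and $q\ge1$, then the class of $n$ modulo $8q$ lies in $A_8$ and has positive density. By \eqref{final} it contains a curvature. Hence $A_8\subseteq A_\PC$, which proves Theorem \ref{reduction}. \qed

\end{document}
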